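# The Markov trace on cyclotomic BMW algebras at arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häring-Oldenburg proved that, for generic parameters, the reduced BMW algebra of type B is semisimple, has a Bratteli diagram given by pairs of partitions, and carries a faithful Markov trace. We treat every cyclotomic level, every field, and all admissible parameters with $q^2\ne1$. We determine the exact number of strands at which the quotient by the radical of the trace stops being semisimple, and its Bratteli diagram up to that point. The quotients are all semisimple precisely when the zeros and poles of one rational function interlace. We also give a hook formula for the weights, a product formula for the Gram determinant, and an exact criterion for faithfulness.

## 1. Previous results and what is new

The algebra $\mathrm{BB}_n$ of [HO] is the level $r=2$ case of the cyclotomic BMW algebra $B_n$. The best extensions of its structure theorem known to us are the following.

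* Goodman and Hauschild Mosley [GH] proved the generic theorem at every level (see also [WY]). They obtained a recursion for the weights and a sufficient condition for semisimplicity.
* Orellana and Ram [OR] expressed the weights through quantum dimensions, for traces that come from quantum groups.
* Rui and Si [RS] found a recursion for the Gram determinants of cell modules, and decided when $B_n$ itself is semisimple.
* At level $r=1$, Wenzl [W] gave a hook formula for the weights and described the quotient by the radical of the trace at special parameters.
* Goodman and Wenzl [GW] recently derived semisimplicity criteria from weight formulas for Brauer, BMW and $q$-Brauer algebras. They mention the cyclotomic case as a possible further application.

At special parameters, the algebra that the trace and its link invariant detect is
$$A_n=B_n/\operatorname{rad}(\operatorname{Tr}).$$
It can be semisimple when $B_n$ is not, and the criterion of [RS] does not decide this.

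Our main result, Theorem 1, does decide it, and gives the Bratteli diagram and the weights. Roots of unity, repeated cyclotomic parameters and positive characteristic are all allowed. Theorem 2 solves the recursion of [GH]. Theorem 3 evaluates the discriminant of the trace in closed form and lists all parameters at which the trace is faithful.

The proofs use Wenzl's inductive method [W], the generating functions of Nazarov [N] and Beliakova–Blanchet [BB], and the Okounkov–Vershik argument [OV]. The determinant recursion is in the spirit of [DF, RS]. The interlacing condition is analogous to Kerov's description of Young diagrams by interlacing sequences.

## 2. Statements

Write $\bar x=x^{-1}$ and $[x]=x-x^{-1}$. Fix $r\ge1$ and an integral domain containing units $q$, $z=[q]$ and $u_1,\dots,u_r$. Put
$$(\rho,\alpha(t))=\begin{cases}(u_1\cdots u_r,\ [t]+[q])&r\text{ odd},\\ (-q\,u_1\cdots u_r,\ -[qt])&r\text{ even},\end{cases}\qquad \phi_x(t)=\frac{xt-1}{t-x},$$
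$$G(t)=\alpha(t)\prod_{s=1}^r\phi_{u_s}(t),\qquad Z(t)=\frac{G(t)+zt}{z[t]}-\frac1{z\rho}=\sum_{a\ge0}\omega_at^{-a}.\tag{1}$$

Let $B_n$ be the cyclotomic BMW algebra with generators $y_1,g_i,e_i$, normalised as in [GH]. In particular, with $y_{i+1}=g_iy_ig_i$,
$$g_i-g_i^{-1}=z(1-e_i),\quad g_ie_i=\rho^{-1}e_i,\quad y_iy_{i+1}e_i=e_i,\quad e_1y_1^ae_1=\omega_ae_1,\quad \prod_s(y_1-u_s)=0.$$
Equation (1) is the usual admissibility condition [GH, RS]. The other admissible values of $\rho$ reduce to these by $q\mapsto-q^{-1}$ or by $(g_i,q,\rho)\mapsto(-g_i,-q,-\rho)$.

The Markov trace $\operatorname{Tr}$ closes all strands. When $\omega_0$ is invertible, the normalised trace is $\omega_0^{-n}\operatorname{Tr}$.

### 2.1 The trace quotient

Work over any field $\Bbbk$. For $x\in\Bbbk^\times$, let $d(x)$ be the order of the pole of $G$ at $x$, so $d(x)<0$ at a zero.

A *string* is a sequence $I=(a,q^2a,\dots,q^{2\ell}a)$ in $\Bbbk^\times$, with $\ell\ge0$. Let $d(I)$ be the sum of $d$ over its entries, with repetitions, and let $|I|$ be the number of distinct entries. Define
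$$N=N(d)=\min\{|I|:d(I)\ge2\}\in\{1,2,\dots,\infty\}.$$
Thus $N=\infty$ exactly when the poles of $G$ in $\Bbbk^\times$ are simple and any two poles $a$, $q^{2\ell}a$ with $\ell\geq1$ are separated by a zero $q^{2j}a$ with $0<j<\ell$.

For a word $\mathbf x=(x_1,\dots,x_n)$ in $\Bbbk^\times$, put
$$G_{\mathbf x}=G\prod_i\Phi_{x_i},\qquad \Phi_x=\phi_{q^2x}\,\phi_{q^{-2}x}\,\phi_x^{-2}.$$
Note that $\Phi_{\bar x}=\Phi_x^{-1}$. Define $Z_{\mathbf x}$ from $G_{\mathbf x}$ as in (1), and put $\gamma_{\mathbf x}(x)=\operatorname{Res}_{t=x}Z_{\mathbf x}(t)/t$. Call $\mathbf x$ *legal* if each $x_i$ is a pole of $Z_{(x_1,\dots,x_{i-1})}$.

A *heap* is a word up to interchanges of adjacent letters $x,x'$ with $x'/x\ne q^{\pm2}$. Heaps form a cancellative monoid, a Cartier–Foata monoid, whose product we write as $h\cdot x$. The functions $G_{\mathbf x},Z_{\mathbf x},\gamma_{\mathbf x}$ depend only on the heap.

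Define sets $\Gamma_n$ of heaps, and weights $Q$, recursively. Start with $\Gamma_0=\{\varnothing\}$ and $Q(\varnothing)=1$. For $h\in\Gamma_n$, the heap $h\cdot x$ belongs to $\Gamma_{n+1}$ when the following number is nonzero:
$$Q(h\cdot x)=\begin{cases}\gamma_h(x)Q(h)-Q(h')&\text{if }h=h'\cdot\bar x,\\ \gamma_h(x)Q(h)&\text{if $h$ has no such factorisation}.\end{cases}\tag2$$
Let $\Gamma$ be the graph on $\bigcup_{n<N}\Gamma_n$ in which $h$ is joined to $h\cdot x$.

Put $\sigma(x)=\delta_{x^2,q^2}+\delta_{x^2,q^{-2}}$. In characteristic $p\neq2$, let $m(x)$ be $2$, $3$ or $p-1$ according as $\sigma(x)$ is $0$, $1$ or $2$. Read $p-1$ as $\infty$ when $p=0$. A heap is *reduced* if none of its words contains an alternating factor $(x,\bar x,x,\dots)$ of length $m(x)$.

**Theorem 1.** Let $\Bbbk$ be any field.

**(a)** The algebra $A_n$ is split semisimple for $n<N$. If $N<\infty$, then $A_N$ is not semisimple. If $\omega_0\ne0$, then
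$$A_n\text{ is semisimple}\iff n<N.$$

**(b)** For $n<N$, the recursion (2) defines $\Gamma_n$ and $Q$ unambiguously. The simple components of $A_n$ are indexed by the endpoints of walks of length $n$ from $\varnothing$ in $\Gamma$. Restriction to $A_{n-1}$ is multiplicity free and is given by adjacency in $\Gamma$. A minimal idempotent of type $h$ has trace $Q(h)$.

**(c)** If $\operatorname{char}\Bbbk\ne2$ and $n<N$, then $\Gamma_n$ consists of the reduced heaps of legal words of length $n$.

The hypothesis $\omega_0\neq0$ is a standing assumption in [HO]. When $\omega_0=0$, we make no claim about $n>N$.

### 2.2 Weights and faithfulness

Let $R=\mathbb Z[q^{\pm1},z^{-1},u_1^{\pm1},\dots,u_r^{\pm1}]$, with fraction field $K$. Over $K$, the vertices of $\Gamma$ are the $r$-multipartitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^r)$.

Write $u_s=v_s^2$. For $(i,j)\in\lambda=\lambda^s$ and $\mu=\lambda^l$, define
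$$n^{sl}_{ij}=\begin{cases}
[v_sv_l\,q^{\lambda_i+\mu_j-i-j+1}]&(s,i)<(l,j),\\
[v_sv_l\,q^{i+j-1-\lambda'_j-\mu'_i}]&(s,i)>(l,j),\\
[u_sq^{2\lambda_i-2i+1}]&(s,i)=(l,j),\ r\text{ even},\\
[u_sq^{\lambda_i-\lambda_i'}]+[q^{\lambda_i+\lambda'_i-2i+1}]&(s,i)=(l,j),\ r\text{ odd}.
\end{cases}$$
Pairs are ordered lexicographically, and a prime denotes the conjugate partition.

**Theorem 2.** Over $K$,
$$Q(\boldsymbol\lambda)=(-1)^{(r-1)|\boldsymbol\lambda|}\prod_{s,l=1}^r\ \prod_{(i,j)\in\lambda^s}\frac{n_{ij}^{sl}}{[v_sv_l^{-1}q^{\lambda^s_i+(\lambda^l)'_j-i-j+1}]}.\tag3$$

Let $P_{\boldsymbol\lambda}\in R$ be the product of the $n_{ij}^{sl}$, with $[w]$ replaced by $w^2-1$ in the first two cases. Let $f_{\boldsymbol\lambda}$ be the number of standard tableaux of shape $\boldsymbol\lambda$. Put
$$\Pi_k=\prod_{|\boldsymbol\lambda|=k}P_{\boldsymbol\lambda}^{f_{\boldsymbol\lambda}^2},\qquad \nu_{k+2j,k}=\binom{k+2j}{k}r^j(2j-1)!!\quad(j,k\geq0),$$
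and let $\nu_{m,k}=0$ in all other cases.

**Theorem 3.** The Gram determinant of $\operatorname{Tr}$ on an $R$-basis of $B_n$ is, up to a unit of $R$,
$$D_n=\prod_{k=1}^n\left(\frac{\Pi_k}{\Pi_{k-1}^{\,rk}}\right)^{c_{n,k}},\qquad c_{n,k}=\sum_{a+b=2n-1}\nu_{a,k-1}\nu_{b,k}.\tag4$$
Over any field, $\operatorname{Tr}$ is faithful (nondegenerate) on $B_n$ if and only if all of the following hold:

1. $u_su_l\ne q^{2k}$ for $s\ne l$ and $|k|\le n-1$;
2. $u_s^2\ne q^{2k}$ for $|k|\le n-2$;
3. $u_s\notin\{q^{-(2k+1)},\,-q^{\epsilon(2k+1)}\}$ for $0\le k\le n-1$, where $\epsilon=(-1)^{r-1}$.

Under these conditions $B_n$ is therefore a symmetric algebra. No separate condition on the characteristic, the order of $q$, or the ratios $u_s/u_l$ is needed.

## 3. Results we quote

Let $\mathcal C$ be the cyclotomic Kauffman category of [GRS]. Its objects are $\mathbf0,\mathbf1,\dots$, and its morphisms are generated by crossings, cups, caps and dots $y_i$. We have $\operatorname{Hom}(\mathbf m,\mathbf n)=0$ when $m+n$ is odd.

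The functor $E$ adds a strand on the right, and the cup and cap make it self-adjoint. The dot on the new strand is a natural automorphism $y$ of $E$. Moving a dot around a cup or cap inverts it. There is an anti-involution $*$ that fixes crossings and dots and exchanges cups with caps.

Let $\operatorname{cl}$ close the last strand. Then $\operatorname{cl}(1)=\omega_0$, $\operatorname{cl}(e_n)=1$ and $\operatorname{cl}(g_n)=\rho$, and $\operatorname{Tr}=\operatorname{cl}^n$ on $\operatorname{End}(\mathbf n)$.

We have $\operatorname{Tr}(fg)=\operatorname{Tr}(gf)$, also for morphisms between different objects. Indeed, crossings, cups and caps slide around the closure. For $y_1$, close all strands but the first and use the commutativity of $\operatorname{End}(\mathbf1)$.

**(F1)** [GRS; see also GH, RS, WY.] We have $\operatorname{End}(\mathbf n)=B_n$. This algebra is free of rank $r^n(2n-1)!!$ and is compatible with base change. The ideal generated by the $e_i$ is the span of the morphisms that factor through smaller objects. The quotient by this ideal is the Ariki–Koike algebra $H_n$.

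**(F2)** [GH, DRV, SW.] As power series in $t^{-1}$ over $B_n$,
$$\operatorname{cl}\Big(\frac t{t-y_{n+1}}\Big)=Z_{(y_1,\dots,y_n)}(t).$$

**(F3)** [AK.] The algebra $H_n$ is free of rank $rn$ over $H_{n-1}$ on either side, and
$$H_{n+1}=\sum_{a\ge0}y_{n+1}^a(H_n+H_ng_nH_n).$$
In these algebras,
$$g_i^2=1+zg_i,\qquad g_iy_{i+1}=y_ig_i+zy_{i+1},\qquad y_{i+1}g_i=g_iy_i+zy_{i+1}.\tag5$$

**(F4)** [GH, AK.] Over $K$, the algebra $B_n$ is split semisimple and $\operatorname{Tr}$ is nondegenerate. On the simple $H_n$-module $\boldsymbol\lambda$, the joint eigenvalues of the $y_i$ are the content sequences of the standard tableaux. The content of $(i,j)\in\lambda^s$ is $u_sq^{2(j-i)}$.

**(F5)** [MM, CJ.] Over $R$, the algebra $H_n$ has a trace $\tau_n$ whose bilinear form is unimodular. Over $K$ we have $\tau_n=\sum\chi_{\boldsymbol\lambda}/s_{\boldsymbol\lambda}$, where, up to a unit of $R$,
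$$s_{\boldsymbol\lambda}=\prod_{s,l}\prod_{(i,j)\in\lambda^s}\big(u_su_l^{-1}q^{2(\lambda_i^s+(\lambda^l)'_j-i-j+1)}-1\big).$$

## 4. Proof of Theorem 1

### 4.1 When a multiple pole first appears

Since $\phi_x(t)\phi_x(t^{-1})=1$, every word satisfies
$$G_{\mathbf x}(t)\,G_{\mathbf x}(t^{-1})=[qt][q/t].\tag6$$
Its pole-order function $d$ therefore satisfies
$$d(x)+d(\bar x)\le-\sigma(x).\tag7$$

Also $G_{\mathbf x}(\pm1)^2=z^2$. Hence $d(\pm1)=0$, and $Z_{\mathbf x}$ has at most simple poles at $\pm1$. In characteristic two this follows from $G_{\mathbf x}(1)+z=0$. At the other points of $\Bbbk^\times$, the functions $Z_{\mathbf x}$ and $G_{\mathbf x}$ have the same poles, with the same orders. Finally, $Z_{\mathbf x}(0)=0$, and all poles of $Z_{\mathbf x}$ lie in $\Bbbk^\times$.

**Lemma 4.** The shortest legal word $\mathbf x$ for which $Z_{\mathbf x}$ has a multiple pole has length $N-1$. There is no such word if $N=\infty$.

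*Proof.* Let $d$ be the pole-order function of some $G_{\mathbf x}$. There is a multiple pole exactly when $N(d)=1$. The letters $\pm1$ do not change $d$, because $\Phi_{\pm1}=1$.

Suppose $N(d)\ge2$. The other letters that may be appended are those with $d(x)=1$. Appending $x$ replaces $d$ by
$$d'=d-\theta_x+\theta_{\bar x},\qquad \theta_x(c)=2\delta_{c,x}-\delta_{c,q^2x}-\delta_{c,q^{-2}x}.$$
It suffices to prove two statements:

(i) $N(d)\le N(d')+1$ for every such $x$;

(ii) if $N(d)<\infty$, then $N(d')\le N(d)-1$ for some such $x$.

For a string $I=(a,\dots,b)$, telescoping gives
$$\theta_x(I)=\delta_{x,a}+\delta_{x,b}-\delta_{x,q^{-2}a}-\delta_{x,q^2b}.\tag8$$
Call a string *minimal* if its sum is at least $2$ and no proper substring has this property. A minimal string with more than one entry has values $(1,0,\dots,0,1)$, since every proper prefix and suffix must have sum exactly $1$.

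*Proof of (i).* Let $I=(a,\dots,b)$ be minimal for $d'$. By (7), we have $d'(x)<0$ and $d'(\bar x)\le1$. So $x\notin I$, and $I$ is not the one-entry string $(\bar x)$. By (8),
$$d(I)\ge2-(\delta_{x,q^{-2}a}+\delta_{\bar x,a})-(\delta_{x,q^2b}+\delta_{\bar x,b}).$$

We modify the left end of $I$ to make up the first deficit. If $a=\bar x$, delete this entry. This raises the $d$-sum by at least $1+\sigma(x)\geq 1+\delta_{x,q^{-2}a}$. If $a\neq\bar x$ and $x=q^{-2}a$, prepend $x$, which raises the sum by $1$.

Treat the right end in the same way. The resulting string has $d$-sum at least $2$, and its entries lie in $I\cup\{x\}$. This proves (i).

*Proof of (ii).* Choose $I=(a,\dots,b)$ minimal for $d$, with $|I|=N(d)$, and take $x=a$. Delete the occurrences of $a$ from $I$, obtaining a string $J$ with $|J|=|I|-1$.

If $b=a$, then $d(J)=0$, $\theta_x(J)=-2$ and $\theta_{\bar x}(J)\ge0$.

If $b\ne a$, then $d(J)=1$, $\theta_x(J)\le-1$ and $\theta_{\bar x}(J)\ge-\delta_{\bar a,q^2b}$. The equality $\bar a=q^2b$ would give $\bar b=q^2a\in I$. This is impossible, because $d(\bar b)<0$ by (7).

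In both cases $d'(J)\ge2$. ∎

### 4.2 Adding one strand

Quotient $\mathcal C$ by the morphisms $f$ such that $\operatorname{Tr}(fg)=0$ for all $g$. Let $\mathcal M$ be the additive Karoubi envelope of the quotient. The structures $E$, $y$ and $\operatorname{cl}$ descend to $\mathcal M$. We have $\operatorname{End}_{\mathcal M}(\mathbf n)=A_n$, and $*$ descends to $A_n$. The trace pairings between opposite Hom-spaces of $\mathcal M$ are nondegenerate.

Call $L$ *simple* if $\operatorname{End}(L)=\Bbbk$. Then $Q(L):=\operatorname{Tr}(1_L)\ne0$, and for every $X$ the composition pairing
$$\operatorname{Hom}(X,L)\times\operatorname{Hom}(L,X)\to\Bbbk$$
is nondegenerate. Dual bases give a decomposition
$$X=L^{\oplus m}\oplus X',\qquad \operatorname{Hom}(L,X')=\operatorname{Hom}(X',L)=0.\tag9$$
In particular, there are no nonzero morphisms between nonisomorphic simple objects.

Call an object *semisimple* if it is a direct sum of simple objects. Its endomorphism algebra is then split semisimple. The *depth* of a simple object is the least $n$ for which it is a summand of $\mathbf n$.

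For simple $L$, define $Z_L$ by $\operatorname{cl}(t/(t-y))=Z_L(t)1_L$. If $L$ is a summand of $\mathbf n$ on which each $y_i$ acts by $x_i$, then $Z_L=Z_{\mathbf x}$ by (F2).

Let $(S_n)$ be the statement that $\mathbf0,\dots,\mathbf n$ are semisimple.

**Proposition 5.** Assume $(S_n)$, and let $L$ be simple of depth $n$. Let $L_1,\dots,L_m$ represent the simple objects of depth $n-1$ for which $L$ is a summand of $EL_i$. Each of these multiplicities is one, so $y$ acts on $L\subset EL_i$ by a scalar $x_i$. Moreover,
$$EL=L_1\oplus\dots\oplus L_m\oplus X,$$
where $X$ has no nonzero morphisms to or from $\mathbf0,\dots,\mathbf n$, and:

1. $y$ acts on $L_i$ by $\bar x_i$, and $y-x_i$ is invertible on $X$;
2. $\operatorname{End}(X)=\Bbbk[y]$;
3. the minimal polynomial of $y$ on $X$ is the reduced denominator of
$$W_L(t):=\operatorname{Tr}_X\frac1{t-y}=Q(L)\frac{Z_L(t)}t-\sum_i\frac{Q(L_i)}{t-\bar x_i}.\tag{10}$$

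*Proof.* Use induction on $n$. If $L'$ has depth less than $n$, then $EL'$ is semisimple by $(S_n)$. Its endomorphism algebra is commutative by induction, so $EL'$ is multiplicity free.

Adjunction gives $\operatorname{Hom}(L',EL)\cong\operatorname{Hom}(EL',L)$ and inverts the eigenvalue of $y$. For $L'$ of depth at most $n$, depth and parity show that this space vanishes unless $L'$ is one of the $L_i$. Together with (9), this gives the decomposition and the action of $y$ on $L_i$.

For $n=0$, assertion 2 is clear. For $n\geq1$, let $p\in A_n$ be an idempotent with image $L$. Use (9) to split off from $\mathbf{n+1}$ all simple objects of depth at most $n$. The endomorphism algebra $A'$ of the remaining summand is a direct factor of $A_{n+1}$ in which all $e_i$ vanish. So $A'$ is a quotient of $H_{n+1}$, and $\operatorname{End}(X)=pA'p$. By (F3), this algebra is generated as a $\Bbbk[y]$-module by $p$ and $pA_ng_nA_np$.

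Write $1=\sum f$ as a sum of orthogonal minimal idempotents of $A_{n-1}$. They commute with $g_n$, so $g_n=\sum fg_nf$. The spaces $pA_nf$ and $fA_np$ vanish unless the image of $f$ is some $L_i$. In that case they are spanned by elements $\pi$ and $\iota$ with $\pi\iota=p$ and $\pi y_n=x_i\pi$. Thus $pA_ng_nA_np$ is spanned by the elements $\varphi=\pi g_n\iota$.

By (5), in $\operatorname{End}(X)$ we have
$$\varphi\,(y-x_i)=zy.$$
Since $y$ is invertible and the algebra is finite dimensional, $y-x_i$ is invertible and $\varphi\in\Bbbk[y]$. This proves assertions 1 and 2.

Formula (10) follows by taking the trace of $(t-y)^{-1}$ on $EL$. For a polynomial $F$, the product $FW_L$ is a polynomial exactly when $\operatorname{Tr}_X(F(y)y^a)=0$ for all $a\ge0$. By assertion 2 and nondegeneracy, this means $F(y)=0$. ∎

Under $(S_n)$, suppose $L$ has depth less than $n$. Draw an edge $L\to L'$ with label $x$ when $L'$ is a simple summand of $EL$ on which $y$ acts by $x$. A walk from $\mathbf0$ to $L'$ with label word $\mathbf x$ gives $Z_{L'}=Z_{\mathbf x}$.

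### 4.3 Proof of (a)

Under $(S_n)$, we claim that
$$\{Z_L:\operatorname{depth}L\le n\}=\{Z_{\mathbf x}:\mathbf x\text{ legal of length}\le n\}.\tag{11}$$

If $L$ has depth less than $n$, every pole of $Z_L$ is an eigenvalue of $y$ on $EL$, and so labels an edge leaving $L$. Hence every legal word of length at most $n$ labels a walk. This gives one inclusion.

Conversely, a simple object $L^+$ of depth $k+1\le n$ is a summand of the object $X$ attached to some $L$ of depth $k$. Its label $x$ is a pole of $W_L$. By (10), either $x$ is a pole of $Z_L$, or $x=\bar x_i$ and $Z_{L^+}=Z_{L_i}$. Induction on depth proves (11).

Suppose $(S_n)$ holds and $n+1<N$. By Lemma 4 and (11), each $W_L$ with $L$ of depth $n$ has only simple poles, all in $\Bbbk$. By Proposition 5, $EL$ is semisimple. For $L$ of smaller depth this holds already. So $(S_{n+1})$ holds, and $A_n$ is split semisimple for all $n<N$.

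Now let $N<\infty$. By Lemma 4 and (11), some $L$ of depth exactly $N-1$ has a multiple pole in $Z_L$, and hence in $W_L$. The algebra $\operatorname{End}(X)=\Bbbk[y]$ then has a nonzero nilradical, on which the nondegenerate trace cannot vanish.

Thus $A_N$ contains a nilpotent element $b$ with $\operatorname{Tr}(b)\ne0$. The element $E^jb\in A_{N+j}$ is nilpotent and has trace $\omega_0^j\operatorname{Tr}(b)$. Every trace on a semisimple algebra vanishes on nilpotent elements. So $A_N$ is not semisimple, and neither is any $A_{N+j}$ when $\omega_0\neq0$. ∎

### 4.4 Proof of (b)

Let $n<N$. Let $\mathcal W_n$ be the set of label words of the walks of length $n$ from $\mathbf0$ along which the depth increases. By Proposition 5, such a word determines its walk, and its adjacent letters are distinct.

The depth-$n$ part of $\mathbf n$ is $Y=\bigoplus_{\mathbf x\in\mathcal W_n}L_{\mathbf x}$, where $L_{\mathbf x}$ is the endpoint of the walk. The algebra $\operatorname{End}(Y)$ is a quotient of $H_n$, and $*$ descends to it. The projection $p_{\mathbf x}$ onto $L_{\mathbf x}$ is a polynomial in the $y_i$, so $p_{\mathbf x}^*=p_{\mathbf x}$. Put $p_{\mathbf x}=0$ for $\mathbf x\notin\mathcal W_n$.

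Let $\mathbf x\in\mathcal W_n$, and let $\mathbf x'$ be obtained by interchanging $x_i$ and $x_{i+1}$. Put
$$c=\frac{zx_{i+1}}{x_{i+1}-x_i},\qquad\psi=(g_i-c)p_{\mathbf x}.$$
The relations (5) give $\psi=p_{\mathbf x'}\psi$, and therefore $p_{\mathbf x}g_ip_{\mathbf x}=cp_{\mathbf x}$. Consequently
$$\psi^*\psi=(1+zc-c^2)p_{\mathbf x}.$$
This scalar vanishes exactly when $x_{i+1}/x_i=q^{\pm2}$.

If $\psi\ne0$, then $\psi$ and $\psi^*$ are nonzero morphisms between simple objects, so $\psi^*\psi\ne0$. Hence $\psi=0$ when $x_{i+1}/x_i=q^{\pm2}$. Otherwise $\psi$ is an isomorphism $L_{\mathbf x}\to L_{\mathbf x'}$.

It follows that $\mathcal W_n$ is a union of heaps, and that words in one heap give isomorphic objects. The sum $P$ of the $p_{\mathbf x}$ over one heap satisfies $g_iP=Pg_iP$. Applying $*$ shows that $P$ is central. So different heaps give nonisomorphic objects.

Thus the simple objects of depth $n$ are indexed by the heaps of $\mathcal W_n$, and the edges join $h$ to $h\cdot x$. By cancellativity, $h$ has at most one downward edge with a given label. Taking the residue of (10) at $x$ now gives exactly (2). This residue is nonzero exactly when the upward edge labelled $x$ exists.

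Finally, the restriction multiplicities are the numbers $\dim\operatorname{Hom}(L',EL)$. ∎

### 4.5 Proof of (c)

**Lemma 6.** Let $\operatorname{char}\Bbbk\ne2$. If $x$ is a simple pole of $Z_h$, then $\bar x$ is a simple pole of $Z_{h\cdot x}$, and
$$\gamma_h(x)\,\gamma_{h\cdot x}(\bar x)=2^{\sigma(x)}.$$

*Proof.* If $x=\pm1$, then $\Phi_x=1$. By (6), the existence of the pole forces $G_h(x)=zx$, so $\gamma_h(x)=1$.

Otherwise put $F_h=G_h/(z[t])$. By (6),
$$F_h(t)F_{h\cdot x}(t^{-1})=\frac{(t-q^2/t)(t-q^{-2}/t)}{(t-q^2/x)(t-q^{-2}/x)}\cdot\frac{(t-\bar x)^2(t-q^2x)(t-q^{-2}x)}{z^2[t]^2(t-x)^2}.$$
At $t=x$, the first fraction has value $2^{\sigma(x)}$ and the second has leading term $-x^2/(t-x)^2$. So $F_{h\cdot x}$ has a simple pole at $\bar x$. The left side then has leading term $-\gamma_h(x)\gamma_{h\cdot x}(\bar x)x^2/(t-x)^2$. Comparing the two proves the lemma. ∎

We show by induction that $\mathcal W_n$ consists of the legal words with reduced heap. Let $h\in\Gamma_n$ with $n+1<N$, and let $x$ be a letter. Write
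$$h=h_0\cdot(\dots,x,\bar x)$$
with an alternating tail of maximal length $j\ge0$. Let $h_0,\dots,h_j=h$ be the successive heaps along this tail, and put $h_{j+1}=h\cdot x$.

If $j=0$, then (2) says that $h\cdot x\in\Gamma_{n+1}$ exactly when $x$ is a pole of $Z_h$.

Suppose $j\ge1$. The first letter of the tail is a pole of $Z_{h_0}$ by induction, and the pole is simple by Lemma 4. Since $Z_{h_{i+2}}=Z_{h_i}$, Lemma 6 shows that $x$ is a pole of $Z_h$. It also shows that $Q_i=Q(h_i)$ satisfies
$$Q_{i+1}=\gamma_iQ_i-Q_{i-1},\qquad\gamma_{i+2}=\gamma_i,\qquad\gamma_0\gamma_1=2^{\sigma(x)}.$$
Here $Q_{-1}=0$, by the maximality of $j$. Hence
$$Q_1=\gamma_0Q_0,\qquad Q_2=(2^{\sigma(x)}-1)Q_0,\qquad Q_3=(2^{\sigma(x)}-2)\gamma_0Q_0.$$
If $\sigma(x)=2$, the solution is $Q_i=(i+1)Q_0$ for even $i$ and $Q_i=\frac{i+1}2\gamma_0Q_0$ for odd $i$. In every case the recurrence first vanishes at $i=m(x)$.

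So $h\cdot x\in\Gamma_{n+1}$ exactly when $x$ is a pole of $Z_h$ and $j+1<m(x)$. In particular, every legal word with reduced heap lies in $\mathcal W_{n+1}$.

Conversely, every word of $\mathcal W_{n+1}$ is legal and does not end in a forbidden factor. The sets $\mathcal W_k$ are closed under the allowed interchanges and under taking prefixes, so the heap of such a word is reduced. ∎

## 5. Proof of Theorem 2

For a partition $\mu$, let $T_\mu(q)$ be the sum of $q^{j-i}$ over the addable boxes $(i,j)$, minus the same sum over the removable boxes. Adding a box with $j-i=c$ increases $T_\mu$ by $q^{c+1}+q^{c-1}-2q^c$.

For all $a,b\ge1$,
$$T_\mu=\sum_{m\le b}q^{\mu_m-m+1}-\sum_{m<b}q^{\mu_m-m}+\sum_{m\le\mu_b}\big(q^{m-\mu'_m-1}-q^{m-\mu'_m}\big),\tag{12}$$
$$T_\mu=\sum_{m\le a}q^{m-\mu'_m-1}-\sum_{m<a}q^{m-\mu'_m}+\sum_{m\le\mu'_a}\big(q^{\mu_m-m+1}-q^{\mu_m-m}\big).\tag{13}$$
Indeed, after cancellation the first two sums of (12) count the addable boxes in rows $\le b$ and the removable boxes in rows $<b$. The last sum counts the remaining ones, by columns. Identity (13) follows from $T_{\mu'}(q)=T_\mu(q^{-1})$.

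For $T=\sum m_cq^c$, write $\{w;T\}=\prod_c[wq^c]^{m_c}$.

We use induction on $|\boldsymbol\lambda|$. Add a box $(a,b)$ to $\lambda=\lambda^s$, and put $c=b-a$ and $\xi=v_sq^c$. By (2) and (F4), the weight is multiplied by $\gamma_{\boldsymbol\lambda}(\xi^2)$.

We have $\phi_{\eta^2}(\xi^2)=[\xi\eta]/[\xi/\eta]$ and $\operatorname{Res}_x\phi_x=x^2-1$. Therefore
$$\gamma_{\boldsymbol\lambda}(\xi^2)=\frac{\alpha(\xi^2)}{[q]}\prod_l\frac{\{\xi v_l;\,T_{\lambda^l}-\delta_{ls}q^c\}}{\{\xi/v_l;\,T_{(\lambda^l)'}-\delta_{ls}q^{-c}\}}.\tag{14}$$
We check that (3) changes by the same factor. Fix $l$, put $\mu=\lambda^l$, and consider the factors of (3) indexed by $(s,l)$ and $(l,s)$.

*Denominators.* Let $l\ne s$. The factors that change belong to row $a$ of $\lambda$ and column $b$ of $\mu$. The row gives the first two sums of (12) for $\mu'$. The column gives the last sum, after applying $[w^{-1}]=-[w]$ to both the old and the new factors. The total change is $\{\xi/v_l;T_{\mu'}\}$.

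For $l=s$ the computation is the same, except that the new box contributes $[q]$ in place of the term $q^{-c}$. This gives the denominator of (14).

*Numerators with $l\ne s$.* For $l>s$, the factors that change belong to row $a$ of $\lambda$ and row $b$ of $\mu$. They give $\{\xi v_l;T_\mu\}$ by (12). For $l<s$, they belong to column $b$ of $\lambda$ and column $a$ of $\mu$. They give the same expression by (13).

*Numerators with $l=s$, for even $r$.* Here $\alpha(\xi^2)=-[\xi v_sq^{c+1}]$. Its sign accounts for the sign in (3). We must obtain the change $\{\xi v_s;T_\lambda-q^c+q^{c+1}\}$.

If $a\le b$, the factors that change belong to the boxes $(m,a)$ with $m<a$, the boxes $(a,m)$ with $a\le m\le b$, and the boxes $(b,m)$ with $m\le\lambda_b$. They give the terms of (12), except that the diagonal box $(a,a)$ replaces $q^c$ by $q^{c+1}$.

If $a>b$, they belong to the boxes $(b,m)$ with $m<b$, the boxes $(m,b)$ with $b<m\le a$, and the boxes $(m,a)$ with $m\le\lambda'_a$. They give all terms of (13) except the terms $m=b$ of the first two sums. The omitted terms total $q^c-q^{c+1}$, as required.

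*Odd $r$.* For each box, of content $x=u_sq^{2c}$, the factor $[qx]$ used above is replaced by $[x]+[q]$. Their ratio is
$$\frac{[x]+[q]}{[qx]}=q\,\frac{1+u_sq^{2c-1}}{1+u_sq^{2c+1}}.$$
This telescopes over a diagonal hook with arm length $A$ and leg length $B$. It changes the diagonal factor $[u_sq^{2A+1}]$ into
$$q^{A+B+1}\frac{1+u_sq^{-2B-1}}{1+u_sq^{2A+1}}\,[u_sq^{2A+1}]=[u_sq^{A-B}]+[q^{A+B+1}].$$
This is the stated diagonal factor. ∎

## 6. Proof of Theorem 3

Work in $\mathcal C$ over $R$, and write $\doteq$ for equality up to a unit of $R$.

### 6.1 An exact sequence

Let $J_{k,m}\subset\operatorname{Hom}(\mathbf k,\mathbf m)$ be the span of the morphisms that factor through objects smaller than $\mathbf k$. The quotient $\Delta_{k,m}$ is a right $H_k$-module. It is zero for $k>m$, and we set it to zero for $k<0$.

Bending the last strand gives an isomorphism of right $B_k$-modules
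$$\beta:\operatorname{Hom}(\mathbf k,\mathbf m)\to\operatorname{Hom}(\mathbf{k+1},\mathbf{m-1}),\qquad\beta(f)=\mathrm{cap}\circ Ef.$$
It is an isometry for the form $(f,g)=\operatorname{Tr}(f^*g)$, because $\operatorname{cl}(e_m)=1$.

We have $\beta(J_{k,m})\subset J_{k+1,m-1}$ and $\beta^{-1}(f_1f_2)=(Ef_1)\beta^{-1}(f_2)$. Hence
$$\beta^{-1}(J_{k+1,m-1})=J_{k,m}+E\big(\operatorname{Hom}(\mathbf{k-1},\mathbf{m-1})\big)B_k.$$
This gives an exact sequence of right $H_k$-modules
$$S:=\Delta_{k-1,m-1}\otimes_{H_{k-1}}H_k\longrightarrow\Delta_{k,m}\longrightarrow\Delta_{k+1,m-1}\longrightarrow0.\tag{15}$$

Over $K$, the form $(\ ,\ )$ is nondegenerate by (F4) and bending, and all objects are semisimple by §4.3. Let $p_k\in K\otimes B_k$ be the central idempotent of the factor $K\otimes H_k$. Then $p_k^*=p_k$, and $K\otimes J_{k,m}$ consists of the morphisms $f$ with $fp_k=0$.

Identify $K\otimes\Delta_{k,m}$ with the orthogonal complement of $K\otimes J_{k,m}$. It carries the nondegenerate form
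$$(f,g)=\operatorname{Tr}(p_kf^*g)=\tau_k(\kappa_kf^*g),$$
where $\kappa_k\in K\otimes H_k$ is central with eigenvalues $Q(\boldsymbol\lambda)s_{\boldsymbol\lambda}$. By Theorem 2 and (F5), $Q(\boldsymbol\lambda)s_{\boldsymbol\lambda}\doteq P_{\boldsymbol\lambda}$. So multiplication by $\kappa_k$ on $K\otimes H_k$ has determinant $\doteq\Pi_k$.

### 6.2 The determinant

We prove by induction on $m$ that $\Delta_{k,m}$ is $H_k$-free of rank $\nu_{m,k}$, and that its Gram determinant $D_{k,m}$ on an $R$-basis satisfies
$$D_{k,m}\doteq D_{k-1,m-1}^{\,rk}\,D_{k+1,m-1}\,\big(\Pi_k/\Pi_{k-1}^{\,rk}\big)^{\nu_{m-1,k-1}}.\tag{16}$$
Here $D_{0,0}=1$, zero modules have determinant $1$, and only the middle factor is present when $k=0$.

Put $\nu=\nu_{m-1,k-1}$. By induction, $S$ is $H_k$-free of rank $\nu$. The form $\tau_{k-1}(f^*g)$ on $\Delta_{k-1,m-1}$ has determinant
$$D'\doteq D_{k-1,m-1}\Pi_{k-1}^{-\nu}.$$

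Choose a left $H_{k-1}$-basis $h_1,\dots,h_{rk}$ of $H_k$. Define a map $H_k\to H_{k-1}^{rk}$, $h\mapsto(a_j)$, by
$$\tau_k(hah_j)=\tau_{k-1}(a_ja)\qquad(a\in H_{k-1}).$$
It is right $H_{k-1}$-linear. It is bijective because both traces are unimodular. Apply $*$ to the preimage of the standard basis. This gives a left basis $h_i'$ with
$$\tau_k\big((h_i')^*ah_j\big)=\delta_{ij}\tau_{k-1}(a).$$

Pairing the bases of $S$ built from the $h_i'$ and the $h_j$ shows that the $\tau_k$-form on $S$ has determinant $\doteq(D')^{rk}$. So the pullback of $(\ ,\ )$ to $S$ has determinant $\doteq(D')^{rk}\Pi_k^\nu$, which is nonzero.

In particular, the first map of (15) is injective. Hence $\Delta_{k,m}$ is $H_k$-free of rank
$$\nu_{m-1,k-1}+r(k+1)\nu_{m-1,k+1}=\nu_{m,k}.$$
Since $\beta$ is an isometry, the orthogonal complement of $K\otimes S$ maps isometrically onto $K\otimes\Delta_{k+1,m-1}$. The two determinants multiply, which proves (16).

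Now apply (16) repeatedly to $D_{0,2n}$. After $b$ steps, $D_{k,2n-b}$ occurs with exponent $\nu_{b,k}$, because these exponents obey the recursion just displayed. The next step contributes $\Pi_k/\Pi_{k-1}^{rk}$ with exponent $\nu_{b,k}\nu_{2n-1-b,k-1}$.

Repeated bending identifies $\Delta_{0,2n}=\operatorname{Hom}(\mathbf0,\mathbf{2n})$ isometrically with $B_n$. Omitting $*$ from the form changes the determinant only by a unit. This proves (4).

### 6.3 The zeros

Specialise to a field. If $\Pi_1,\dots,\Pi_n$ are all nonzero, then $D_n\neq0$ by (4).

Otherwise, let $m\le n$ be least with $\Pi_m=0$. Since $c_{m,m}=1$, formula (4) gives $D_m=0$. Choose a nonzero $b$ in the radical of the trace on $B_m$. Then $Eb$ is in the radical on $B_{m+1}$. It is nonzero because $\operatorname{cl}(g_m\,Eb)=\rho b$. Repeating this shows that the trace on $B_n$ is degenerate.

So the trace on $B_n$ is faithful exactly when no factor $n_{ij}^{sl}$ with $|\boldsymbol\lambda|\le n$ vanishes. There are three kinds of factor.

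*Factors with $s\ne l$.* The exponent $\lambda_i+\mu_j-i-j+1$ lies between $1-i\ge1-n$ and $n-1$. Taking $\mu=\varnothing$ and $\lambda$ a row or a column realises every such value. By transposition, the exponents of the second type are the negatives of these. This gives condition 1.

*Factors with $s=l$ and $i\neq j$.* For $i<j$, the exponent lies between $1-i\ge2-n$ and $n-2$. The box $(1,2)$ of a single row realises $0,\dots,n-2$. The boxes with $i>j$ give the negatives. This gives condition 2.

*Diagonal factors.* For a diagonal hook with arm length $A$ and leg length $B$, the zeros are $u_s=\pm q^{-2A-1}$ when $r$ is even. When $r$ is odd, they are $u_s=q^{-2A-1}$ and $u_s=-q^{2B+1}$. Each of $A$ and $B$ takes all values $0,\dots,n-1$. This gives condition 3. ∎

## 7. The reduced BMW algebra of type B

In the notation of [HO], with $q_0=q^{-1}$, take $r=2$ and
$$g_i=X_i,\qquad\rho=\lambda^{-1},\qquad\omega_0=x,\qquad y_1=\rho^{1/2}Y.$$
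After extending scalars, $u_1$ and $u_2$ are the roots of $t^2-\rho^{1/2}q_1t-\rho q^{-1}$. Then $B_n=\mathrm{BB}_n$. Formula (3) gives the functions $Q_{(\mu,\lambda)}$, which were only shown to be nonzero in [HO].

Suppose $q$ is not a root of unity. Theorem 1 says that all the trace quotients of $\mathrm{BB}_n$ are semisimple, with one family of exceptions. The exceptions occur when, after possibly interchanging the roots, $u_2=q^{2\ell}u_1$ for some $\ell\ge0$ and
$$\{u_1,q^2u_1,\dots,u_2\}\cap\{u_1^{-1},u_2^{-1},q^{-1},-q^{-1}\}=\varnothing.$$
In that case $A_n$ is semisimple exactly for $n\le\ell$.

Two examples over $\mathbb C$ show that faithfulness of the trace and semisimplicity of its quotient are independent.

* For tom Dieck's tensor representation with $\dim V=2m+1\geq3$, considered in [HO], we have $(u_1,u_2)=(q^{m-1},-q^m)$. Every $A_n$ is semisimple, while the trace on $\mathrm{BB}_n$ is faithful exactly for $n\le m$.
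* Let $u_1=u_2$, with $q$ and $u_1$ algebraically independent. The trace is faithful for every $n$, while $\mathrm{BB}_n=A_n$ is semisimple for no $n\ge1$.
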